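\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Plog}{\mathcal{P}_{\mathrm{log}}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Law}{\mathsf{Law}}
\newcommand{\DP}{\mathsf{DP}}

\title{An Elementary Proof of the Stability of the\\ Markov--Krein Transform Under Classical Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mergny's theorem that, for every $c>0$, sums of independent Dirichlet means of order $c$, and products of nonnegative ones, are again Dirichlet means of order $c$. The base measures need only have a finite logarithmic moment. The original proof rests on the convolution theorem for universally prestarlike functions. We replace that theory by one algebraic identity: the Bezoutian attached to a product of order $c$ is a Gram matrix plus a shifted positive combination of Bezoutians of order $c+2$. Positivity follows by induction on the size of the matrix.
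\end{abstract}

\section{Introduction and Main Result}

Let $\R_+=[0,\infty)$. For $E=\R$ or $\R_+$, let $\Plog(E)$ consist of the probability measures $\mu$ on $E$ with $\int\log(1+|x|)\,\mu(\dd x)<\infty$, and let $\Pc(E)$ consist of those with compact support. We write $T_\#\mu$ for the image of $\mu$ under a map $T$ and $\Rightarrow$ for weak convergence. Powers and logarithms are principal. The classical convolutions $\eta\ast\eta'$ and $\eta\circledast\eta'$ are the laws of the sum and of the product of independent variables with laws $\eta$ and $\eta'$.

\begin{definition}[Dirichlet mean and Markov--Krein transform]
Fix $c>0$ and $\mu\in\Plog(\R)$. Let $P\sim\DP(c\mu)$ be Ferguson's Dirichlet process \cite{Fer73}: the random probability measure whose masses on any finite Borel partition $(E_j)$ of $\R$ follow the Dirichlet law with parameters $(c\mu(E_j))$. Then $\int|x|\,P(\dd x)<\infty$ almost surely \cite{FT89}. The variable $\int x\,P(\dd x)$ is a \emph{Dirichlet mean of order $c$}, and its law $\M_c\mu$ is the \emph{Markov--Krein transform} of $\mu$.
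\end{definition}

If $\mu$ is carried by a compact interval, so are $P$ and $\M_c\mu$. The definition also gives $T_\#P\sim\DP(c\,T_\#\mu)$ for Borel $T:\R\to\R$. Hence
\begin{equation}\label{eq:push}
\Law\Big(\int T\,\dd P\Big)=\M_c(T_\#\mu)\qquad\text{whenever }T_\#\mu\in\Plog(\R),
\end{equation}
and in particular $\M_c$ commutes with affine maps. The only other fact we need about Dirichlet processes is the following one, which goes back to Cifarelli and Regazzini \cite{CR90}.

\begin{proposition}[Markov--Krein relation {\cite[Theorems 1 and 2]{LR04}}]\label{prop:MK}
For $c>0$, $\mu\in\Plog(\R)$ and $t\in\R$,
\begin{equation}\label{eq:MK}
\int(1-\ii ty)^{-c}\,\M_c\mu(\dd y)=\exp\Big\{-c\int\log(1-\ii tx)\,\mu(\dd x)\Big\}.
\end{equation}
Moreover, $\M_c$ is one-to-one on $\Plog(\R)$.
\end{proposition}

Our aim is a new proof of the following result.

\begin{theorem}[Mergny \cite{Mer26}]\label{thm:main}
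Let $c>0$.
\begin{enumerate}
\item[(i)] If $\mu,\nu\in\Plog(\R)$, exactly one measure $\mu\oplus_c\nu\in\Plog(\R)$ satisfies
\[
\M_c(\mu\oplus_c\nu)=(\M_c\mu)\ast(\M_c\nu).
\]
\item[(ii)] If $\mu,\nu\in\Plog(\R_+)$, exactly one measure $\mu\otimes_c\nu\in\Plog(\R_+)$ satisfies
\[
\M_c(\mu\otimes_c\nu)=(\M_c\mu)\circledast(\M_c\nu).
\]
\end{enumerate}
\end{theorem}

The operation $\oplus_c$ is the high-temperature convolution of Mergny--Potters \cite{MP22} and Benaych-Georges--Cuenca--Gorin \cite{BCG22}, which links classical convolution ($c\to0$) to free convolution ($c\to\infty$). Its positivity was a conjecture until \cite{Mer26}, which contains the only proof we know and an account of the earlier special cases. That proof quotes two results of geometric function theory. The first is the characterization of universally prestarlike functions by Ruscheweyh, Salinas and Sugawa \cite{RSS09}. The second is the theorem of Ruscheweyh and Salinas \cite{RS09} that these functions are closed under Hadamard products. In view of the first result, the second is a reformulation of Part~(ii) for compactly supported measures, so it carries the main difficulty.

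We use neither result. The compactly supported case follows from the identity \eqref{eq:recursion} below, which is checked by comparing coefficients, and from Hamburger's theorem on moments. We have not seen this identity elsewhere, but its ingredients are familiar. Locating zeros through Bezoutians and Hankel forms is Hermite's method; see \cite{KN81}. Adding unit atoms to $c\mu$ is Ferguson's posterior update \cite{Fer73}, and the resulting moment relations are contiguity relations for Carlson's Dirichlet averages \cite{Car77}. For the related class of generalized gamma convolutions, Bondesson \cite{Bon15} proved closure under products by studying $G(z)G(w)$, for a Laplace transform $G$, as a function of $z+w$ with $zw$ fixed. Our Bezoutian is the first derivative of such a function. Wang and Yin \cite{WY26} use the posterior update in their work on powers of these laws.

Section~\ref{sec:bez} shows that a positive Bezoutian certifies a Dirichlet mean. Section~\ref{sec:proof} proves the identity and then the theorem. The passage from compactly supported products to the general case, by truncation, contraction and weak closure, follows \cite{Mer26}. We carry it out in a single limit and give a shorter proof of the weak closure.

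\section{Bezoutians}\label{sec:bez}

Let $b_n(c)=c(c+1)\cdots(c+n-1)/n!$, so that $(1-z)^{-c}=\sum_{n\ge0}b_n(c)z^n$. Throughout, a coefficient with an index equal to $-1$ is zero. For $n\ge0$ we have
\begin{equation}\label{eq:b}
c\,b_{n-1}(c+1)=n\,b_n(c),\qquad c\,b_n(c+1)=(c+n)\,b_n(c).
\end{equation}
For a nonzero finite measure $\sigma$ with compact support in $\R_+$ and total mass $c$, define $F_\sigma$ and the numbers $m_n(\sigma)$ by
\begin{equation}\label{eq:F}
F_\sigma(z)=\exp\Big\{-\int\log(1-zx)\,\sigma(\dd x)\Big\}=\sum_{n\ge0}b_n(c)\,m_n(\sigma)\,z^n\qquad(z\text{ near }0).
\end{equation}
Note that the normalization depends on the mass of $\sigma$. Expanding \eqref{eq:MK} at $t=0$ shows that $m_n(c\mu)$ is the $n$-th moment of $\M_c\mu$ for $\mu\in\Pc(\R_+)$.

\begin{definition}[Bezoutian and positivity]
The \emph{Bezoutian} of a real power series $G(z)=\sum_n g_nz^n$ is the symmetric formal power series $\B[G](z,w)$ determined by
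\begin{equation}\label{eq:bez}
(z-w)\,\B[G](z,w)=zG'(z)G(w)-wG(z)G'(w)=\sum_{n,k\ge0}(n-k)\,g_ng_k\,z^nw^k .
\end{equation}
The \emph{$N$-section} of a real symmetric series $\sum A_{n,k}z^nw^k$ is the matrix $(A_{n,k})_{0\le n,k<N}$. The series is \emph{positive} if all its sections are positive semidefinite.
\end{definition}

We recall Hamburger's theorem \cite[Chapter 3]{Sch17}: if $\sum r_{n+k}z^nw^k$ is positive, then $r_n=\int x^n\lambda(\dd x)$ for all $n\ge0$, for some finite positive measure $\lambda$ on $\R$.

\begin{lemma}[A positive Bezoutian certifies a Dirichlet mean]\label{lem:criterion}
Let $c,R>0$, let $S$ be a random variable with values in $[0,R]$, and put $G(z)=\E[(1-zS)^{-c}]$. If $\B[G]$ is positive, then $\Law(S)=\M_c\rho$ for a probability measure $\rho$ on $[0,R]$.
\end{lemma}

\begin{proof}
The function $G$ is holomorphic on $\C\setminus[1/R,\infty)$ and strictly positive on $(-\infty,1/R)$. Write $G'/G=\sum r_nz^n$ near $0$. By \eqref{eq:bez},
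\[
\frac{\B[G](z,w)}{G(z)G(w)}=\sum_{n\ge0}r_n\frac{z^{n+1}-w^{n+1}}{z-w}=\sum_{n,k\ge0}r_{n+k}\,z^nw^k .
\]
Division by $G(z)G(w)$ acts on each section as a congruence, by the triangular Toeplitz matrix of $1/G$. So this series is positive, and the $r_n$ are the moments of a positive measure $\lambda$. They grow at most exponentially, so $\lambda$ has compact support. Thus
\begin{equation}\label{eq:logder}
G'(z)=G(z)\int\frac{\lambda(\dd x)}{1-zx}
\end{equation}
near $0$, and hence on $\C\setminus\R$. Consequently the Stieltjes transform $\int(\zeta-x)^{-1}\lambda(\dd x)=\zeta^{-1}(G'/G)(1/\zeta)$ extends continuously, with real values, to $\R\setminus[0,R]$. By Stieltjes inversion, $\lambda$ is carried by $[0,R]$.

We may therefore take $z=-t<0$ in \eqref{eq:logder}, which gives
\[
\int\frac{t\,\lambda(\dd x)}{1+tx}=\frac{tG'(-t)}{G(-t)}=\frac{c}{G(-t)}\,\E\Big[\frac{tS}{1+tS}\,(1+tS)^{-c}\Big]\le c .
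\]
Letting $t\to\infty$, we get $\lambda(\{0\})=0$ and $\int x^{-1}\lambda(\dd x)\le c$. Let $\rho$ be the probability measure that equals $\lambda(\dd x)/(cx)$ on $(0,R]$ and has its remaining mass at $0$. By \eqref{eq:logder}, $G$ and $F_{c\rho}$ have the same logarithmic derivative, and both equal $1$ at $0$. So $G=F_{c\rho}$, that is, $\E[S^n]=m_n(c\rho)$ for all $n$. The compactly supported laws $\Law(S)$ and $\M_c\rho$ have the same moments, and are therefore equal.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Two properties of the Markov--Krein transform}

Write $\sigma_x=\sigma+\delta_x$ and $\sigma_{x,x'}=\sigma+\delta_x+\delta_{x'}$. If $\sigma$ has mass $c$, these measures have masses $c+1$ and $c+2$. For $\mu\in\Pc(\R_+)$ and $\sigma=c\mu$, define three arrays, each symmetric in $n,k\ge0$:
\begin{align*}
M^\mu_{n,k}&=m_n(\sigma)\,m_k(\sigma),\\
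K^\mu_{n,k}&=\int x\,m_n(\sigma_x)\,m_k(\sigma_x)\,\mu(\dd x),\\
D^\mu_{n,k}&=\frac{1}{2(c+1)^2}\iint(x-x')^2\,m_{n-1}(\sigma_{x,x'})\,m_{k-1}(\sigma_{x,x'})\,\mu(\dd x)\mu(\dd x').
\end{align*}
The integrands are polynomials in $x$ and $x'$.

\begin{lemma}[Adding atoms]\label{lem:atoms}
For $n\ge1$ and $k\ge0$ we have $K^\mu_{n-1,k}=M^\mu_{n,k}+(c+n)k\,D^\mu_{n,k}$.
\end{lemma}

\begin{proof}
Adding an atom at $x$ divides $F_\sigma$ by $1-zx$. Therefore
\[
\int F_{\sigma_x}\,\sigma(\dd x)=cF_\sigma+zF_\sigma',\qquad
(1-zx)F_{\sigma_x}=F_\sigma,\qquad
F_{\sigma_x}-F_{\sigma_{x'}}=z(x-x')F_{\sigma_{x,x'}}.
\]
Put $m_n=m_n(\sigma)$ and $u_n(x)=m_n(\sigma_x)$. By \eqref{eq:b}, the coefficients of $z^n$ in these three identities give, respectively,
\begin{align*}
\int u_n\,\dd\mu&=m_n &&(n\ge0),\\
x\,u_{n-1}(x)&=m_n+\frac{c+n}{n}\,\big(u_n(x)-m_n\big)&&(n\ge1),\\
u_n(x)-u_n(x')&=\frac{n(x-x')}{c+1}\,m_{n-1}(\sigma_{x,x'})&&(n\ge0).
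\end{align*}
The first two relations yield $K^\mu_{n-1,k}=m_nm_k+\frac{c+n}{n}\operatorname{Cov}_\mu(u_n,u_k)$. The third yields
\[
\operatorname{Cov}_\mu(u_n,u_k)=\frac12\iint\big(u_n(x)-u_n(x')\big)\big(u_k(x)-u_k(x')\big)\,\mu(\dd x)\mu(\dd x')=nk\,D^\mu_{n,k}.\qedhere
\]
\end{proof}

The second property is also proved in \cite{Mer26}. Here we read it off from the modulus of \eqref{eq:MK}.

\begin{lemma}[Weak closure]\label{lem:closure}
Let $E=\R$ or $\R_+$, and let $\rho_j\in\Plog(E)$. If $\eta_j=\M_c\rho_j$ converges weakly to a probability measure $\eta$, then $\eta=\M_c\rho$ for some $\rho\in\Plog(E)$.
\end{lemma}

\begin{proof}
Put $\phi_\eta(t)=\int(1-\ii ty)^{-c}\eta(\dd y)$ for $t>0$. This function determines $\eta$. Indeed, if $\widehat\eta$ is the characteristic function of $\eta$, then $\Gamma(c)\,t^c\phi_\eta(t)=\int_0^\infty e^{-s/t}s^{c-1}\widehat\eta(s)\,\dd s$, and the Laplace transform is injective.

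The integrand defining $\phi_\eta$ is continuous and bounded by $1$. So $\phi_{\eta_j}(t)\to\phi_\eta(t)$ for each $t$, and $\phi_\eta(t)\to1$ as $t\downarrow0$. Since $|x|\le t^2x^2$ for $|x|\ge t^{-2}$, taking moduli in \eqref{eq:MK} gives
\[
\int_{|x|\ge t^{-2}}\log(1+|x|)\,\rho_j(\dd x)\le\int\log(1+t^2x^2)\,\rho_j(\dd x)=-\frac2c\log|\phi_{\eta_j}(t)|.
\]
The right side tends to $0$ when we let $j\to\infty$ and then $t\downarrow0$. Hence $\log(1+|x|)$ is uniformly integrable with respect to the measures $\rho_j$. In particular they are tight, and along a subsequence $\rho_j\Rightarrow\rho\in\Plog(E)$. As $|\log(1-\ii tx)|\le C_t+\log(1+|x|)$, uniform integrability also lets us pass to the limit in \eqref{eq:MK}. We obtain $\phi_\eta=\phi_{\M_c\rho}$, so $\eta=\M_c\rho$.
\end{proof}

\subsection{Proof of Part (ii) for compactly supported measures}

For measures $\sigma,\tau$ with compact support in $\R_+$ and the same mass $c>0$, set
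\[
G_{\sigma,\tau}(z)=\sum_{n\ge0}b_n(c)\,m_n(\sigma)\,m_n(\tau)\,z^n .
\]
If $\sigma=c\mu$ and $\tau=c\nu$, this is the Taylor series of $\E[(1-zXY)^{-c}]$, where $X\sim\M_c\mu$ and $Y\sim\M_c\nu$ are independent.

\begin{proposition}[Recursion for the Bezoutian]\label{prop:recursion}
Let $c>0$, $\mu,\nu\in\Pc(\R_+)$, $\sigma=c\mu$ and $\tau=c\nu$. Define the positive measure
\[
\dd\pi=\frac{c^2}{4(c+1)^2}\,(x-x')^2(y-y')^2\,\mu(\dd x)\mu(\dd x')\nu(\dd y)\nu(\dd y').
\]
Then, coefficient by coefficient,
\begin{equation}\label{eq:recursion}
\B[G_{\sigma,\tau}]=c\iint xy\,G_{\sigma_x,\tau_y}(z)\,G_{\sigma_x,\tau_y}(w)\,\mu(\dd x)\nu(\dd y)
+zw\int\B\big[G_{\sigma_{x,x'},\tau_{y,y'}}\big]\,\dd\pi .
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be the first term on the right. Its coefficients are
\[
L_{n,k}=c\,b_n(c+1)\,b_k(c+1)\,K^\mu_{n,k}K^\nu_{n,k}.
\]
Fix $n,k\ge0$ and put $p=(c+n)k$ and $q=(c+k)n$, so that $q-p=c(n-k)$. Write $b_n$ for $b_n(c)$, and drop the indices $n,k$ from $M$ and $D$. By \eqref{eq:b}, Lemma~\ref{lem:atoms} and symmetry,
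\begin{align*}
c\,L_{n-1,k}&=b_nb_k\;q\,(M^\mu+pD^\mu)(M^\nu+pD^\nu),\\
c\,L_{n,k-1}&=b_nb_k\;p\,(M^\mu+qD^\mu)(M^\nu+qD^\nu).
\end{align*}
The first line also holds for $n=0$, and the second for $k=0$, since both sides then vanish. When we subtract, the mixed terms $pq\,(M^\mu D^\nu+D^\mu M^\nu)$ cancel, leaving
\begin{equation}\label{eq:cancel}
L_{n-1,k}-L_{n,k-1}=(n-k)\,b_nb_k\,\big(M^\mu M^\nu-pq\,D^\mu D^\nu\big).
\end{equation}
Let $g_n$ and $\tilde g_n$ be the coefficients of $G_{\sigma,\tau}$ and of $\tilde G=G_{\sigma_{x,x'},\tau_{y,y'}}$. Then $b_nb_kM^\mu M^\nu=g_ng_k$. Also, \eqref{eq:b} gives $n(c+n)b_n=c(c+1)\,b_{n-1}(c+2)$, so
\[
b_nb_k\,pq\,D^\mu D^\nu=c^2(c+1)^2\,b_{n-1}(c+2)\,b_{k-1}(c+2)\,D^\mu D^\nu=\int\tilde g_{n-1}\,\tilde g_{k-1}\,\dd\pi .
\]
Multiply \eqref{eq:cancel} by $z^nw^k$ and sum over $n$ and $k$. By \eqref{eq:bez} the result is
\[
(z-w)L=(z-w)\,\B[G_{\sigma,\tau}]-zw\,(z-w)\int\B[\tilde G]\,\dd\pi .
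\]
Cancelling $z-w$ proves \eqref{eq:recursion}.
\end{proof}

\begin{proposition}[Products, compactly supported case]\label{prop:compact}
For $c>0$ and $\mu,\nu\in\Pc(\R_+)$, there is $\rho\in\Pc(\R_+)$ with $\M_c\rho=(\M_c\mu)\circledast(\M_c\nu)$.
\end{proposition}

\begin{proof}
We show by induction on $N$ that the $N$-section of $\B[G_{\sigma,\tau}]$ is positive semidefinite, simultaneously for all pairs $\sigma,\tau$ of equal mass, whatever that mass is. For $N=0$ there is nothing to prove. Let $N\ge1$. The $N$-section of the first term in \eqref{eq:recursion} is a Gram matrix, because $xy\ge0$. The $N$-section of $zw\,\B[\tilde G]$ is the $(N-1)$-section of $\B[\tilde G]$ bordered by a zero row and a zero column. It is positive semidefinite by the induction hypothesis, applied at mass $c+2$, and so is its integral against $\pi$. This completes the induction.

Thus $\B[G_{c\mu,c\nu}]$ is positive. Now apply Lemma~\ref{lem:criterion} to $S=XY$, where $X\sim\M_c\mu$ and $Y\sim\M_c\nu$ are independent.
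\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for measures with finite logarithmic moment}

Uniqueness in both parts is the injectivity in Proposition~\ref{prop:MK}. For existence, take independent $P\sim\DP(c\mu)$ and $Q\sim\DP(c\nu)$, with means $X$ and $Y$. For $j\ge1$, let $T_j(x)$ be the point of $[-j,j]$ nearest to $x$, and put
\[
X_j=\int T_j\,\dd P,\qquad Y_j=\int T_j\,\dd Q .
\]
By dominated convergence, $X_j\to X$ and $Y_j\to Y$ almost surely.

\emph{Part (ii).} By \eqref{eq:push}, $X_j$ and $Y_j$ are independent Dirichlet means of order $c$ with base measures on $[0,j]$. Proposition~\ref{prop:compact} gives $\Law(X_jY_j)=\M_c\rho_j$ with $\rho_j\in\Pc(\R_+)$. Since $X_jY_j\to XY$ almost surely, Lemma~\ref{lem:closure} with $E=\R_+$ provides $\mu\otimes_c\nu$.

\emph{Part (i).} By \eqref{eq:push}, $j+X_j$ and $j+Y_j$ are independent Dirichlet means of order $c$ with base measures on $[0,2j]$. By Proposition~\ref{prop:compact}, and because $\M_c$ commutes with affine maps, the variable
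\[
\frac{(j+X_j)(j+Y_j)}{j}-j=X_j+Y_j+\frac{X_jY_j}{j}
\]
has law $\M_c\rho_j$ for some $\rho_j\in\Pc(\R)$. It converges almost surely to $X+Y$, so Lemma~\ref{lem:closure} with $E=\R$ provides $\mu\oplus_c\nu$. \qed

\end{document}
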